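\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Regular compounds of hyperbolic honeycombs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
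We find all pairs of regular honeycombs in hyperbolic space such that every vertex of one is a vertex of the other. There are four series and $33$ sporadic pairs in the plane, two pairs in dimension~$3$, two in dimension~$4$, and none in higher dimensions. As a consequence, we enumerate the regular compound tessellations of the hyperbolic plane. The list given by Coxeter in 1964 turns out to be incomplete.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

In~\cite{Cox64} Coxeter studied hyperbolic analogues of the classical compounds of two tetrahedra in a cube and of five cubes in a dodecahedron. A regular honeycomb $T'$ is {\it inscribed} in a regular honeycomb $T$ if its vertices form a proper subset of the vertices of $T$. A {\it vertex-regular compound} $cT[dT']$ is a set of $d$ congruent copies of $T'$ inscribed in $T$, such that each vertex of $T$ belongs to exactly $c\ge1$ of them. The duals of these are the {\it face-regular} compounds, so it is enough to classify the vertex-regular ones.

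Compounds of spherical and Euclidean honeycombs are treated in~\cite{RP}, and the list of compounds of $4$-polytopes given there was later enlarged by McMullen~\cite{McM}. In the hyperbolic plane Coxeter~\cite{Cox64} found five one-parameter families and seventeen isolated compounds. As far as we know, it has remained open whether there are any others. Garner~\cite{Gar} found two vertex-regular compounds in $\HH^3$.

Here we consider the problem in every dimension, for honeycombs with convex cells and non-ideal vertices. The symmetry groups of $T$ and $T'$ must be commensurable, and the commensurability classes are known by~\cite{Sin,Tak,JKRT}. This does not decide the question. An arithmetic group has a dense commensurator, so there are infinitely many relative positions of $T$ and $T'$ to consider, and the two groups need not lie in a common discrete group. We deal with this by describing the vertices of $T$ as the solutions of a quadratic equation in a coset of a lattice over a ring of algebraic integers.

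Theorem~\ref{inscriptions} lists all pairs $(T,T')$ and gives the number of inscribed copies for each of them. Theorem~\ref{compounds} lists all vertex-regular compounds in $\HH^2$ and $\HH^3$, with no assumption on their symmetry, and all those in $\HH^4$ which are invariant under the rotation group of $T$. In the plane there are four series, which together with their duals form five one-parameter families, and there are $33$ sporadic pairs, $32$ of them with finite faces. In particular, a list with only seventeen isolated compounds cannot be complete. Examples of sporadic compounds are
$$
\{12,3\}[4\{3,12\}],\qquad \{30,3\}[10\{3,30\}],\qquad \{30,5\}[6\{5,30\}].
$$
We have not matched our table against that of~\cite{Cox64} entry by entry, and the entries which come from inclusions of triangle groups should be regarded as classical. In $\HH^3$ we obtain Garner's two compounds and no others. In $\HH^4$ we obtain
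$$
10\{3,3,3,5\}[85\{4,3,3,5\}]\quad\text{and}\quad 6\{3,3,3,5\}[156\{5,3,3,5\}],
$$
as well as the union of the second one with its mirror image. We have not seen these in the literature.

\medskip

Section~\ref{prelim} collects the definitions and the published results we rely on. In Section~\ref{lattices} we attach a lattice to each honeycomb and derive necessary conditions for an inscription. Section~\ref{visible} contains the inscriptions which can be seen in the faces around one vertex. The other inscriptions are constructed in Section~\ref{saturation}, where we show that in the relevant cases the lattice points are vertices. Section~\ref{obstructions} excludes the pairs which pass the simple tests and still fail. The classification is assembled in Section~\ref{classification} and applied to compounds in Section~\ref{back}.

\section{Preliminaries}
\label{prelim}

\subsection{Honeycombs}
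By a {\it honeycomb} we mean a regular tessellation $T$ of $\HH^n$, $n\ge 2$, by convex cells, such that its vertices are points of $\HH^n$ and its symmetry group $\Gamma(T)$ has finite covolume. The cells may be inscribed in horospheres. By~\cite{Cox54}, the honeycombs are the following.

\smallskip
\begin{center}
\begin{tabular}{ll}
$n=2$: & $\{p,q\}$, where $3\le p\le\infty$, $3\le q<\infty$, $1/p+1/q<1/2$;\\
$n=3$: & $\{3,5,3\}$, $\{4,3,5\}$, $\{5,3,4\}$, $\{5,3,5\}$,\\
       & $\{4,4,3\}$, $\{6,3,3\}$, $\{6,3,4\}$, $\{6,3,5\}$;\\
$n=4$: & $\{5,3,3,3\}$, $\{5,3,3,4\}$, $\{3,3,3,5\}$, $\{4,3,3,5\}$, $\{5,3,3,5\}$,\\
       & $\{4,3,4,3\}$;\\
$n=5$: & $\{3,4,3,3,3\}$.
\end{tabular}
\end{center}
\smallskip

We write $V(T)$ for the vertex set, $\Gamma^+(T)$ for the rotation group, and $a(T)$ for the volume of the Voronoi cell of a vertex. In the plane,
\begin{equation}
\label{area}
a(\{p,q\})=\pi\,(q-2-2q/p).
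\end{equation}
A {\it face} is always two-dimensional. A {\it chord} is a segment joining two vertices.

The perpendicular bisectors of the edges at a vertex are mirrors of $\Gamma(T)$, and they bound the Voronoi cell of this vertex. Any other vertex lies strictly beyond one of these bisectors, which gives the following.

\begin{prop}
\label{descent}
Let $v$ be a vertex of $T$.

1) Each vertex $w\ne v$ has a neighbour which is closer to $v$ than $w$ is. In particular, the edges are precisely the shortest chords.

2) The reflections in the bisectors of the edges at $v$ generate a group which is transitive on $V(T)$. In particular, $T$ is determined by $v$ and its neighbours.
\end{prop}

\begin{notation}
Objects attached to a second honeycomb $T'$ are primed; for example, $\Gamma=\Gamma(T)$ and $\Gamma'=\Gamma(T')$. We write $T\supset T'$ if $T'$ is inscribed in $T$. The set of all copies of $T'$ inscribed in $T$ is called the {\it complete compound} of the pair. Unless stated otherwise, $d$ is the number of these copies and $c$ is the number of them through a vertex.
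\end{notation}

\begin{lemma}
\label{finite}
If $T\supset T'$, then $\Gamma\cap\Gamma'$ has finite index in both groups, $d$ is finite, and $d/c=a(T')/a(T)>1$. The same formula holds for any vertex-regular compound $cT[dT']$.
\end{lemma}

\begin{proof}
By Proposition~\ref{descent}, only finitely many inscribed copies pass through a given vertex. Hence $\Gamma$ has finitely many orbits on the pairs formed by an inscribed copy and one of its vertices. So $\Gamma\cap\Gamma'$ has finitely many orbits on $V(T')$, and thus has finite index in $\Gamma'$. Then it has finite covolume, and so finite index in $\Gamma$. It follows that $d$ is finite. Choose a torsion-free subgroup of finite index in $\Gamma$ which preserves every copy. Counting vertices in the quotient manifold gives the formula and the inequality.
\end{proof}

\subsection{Commensurability}
The group $\Gamma^+(\{p,q\})$ is the triangle group $(2,p,q)$. We will use the following known results.

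\begin{prop}
\label{commens}
1) {\rm(\cite{Mar})} The commensurator in $\mathrm{PSL}_2(\RR)$ of a non-arithmetic Fuchsian group of finite covolume is discrete.

2) {\rm(\cite{Sin})} A Fuchsian group containing a triangle group is a triangle group. The proper inclusions of the groups $\Gamma^+(\{p,q\})$ in triangle groups are
\begin{gather*}
(2,m,m)\subset(2,4,m),\qquad (2,m,2m)\subset(2,3,2m),\\
(2,7,7)\subset(2,3,7),\qquad (2,8,8)\subset(2,3,8),
\end{gather*}
of index $2$, $3$, $9$ and $6$ respectively.

3) {\rm(\cite{Tak})} The arithmetic groups $\Gamma^+(\{p,q\})$ correspond to the following unordered pairs $(p,q)$, where semicolons separate commensurability classes:
\begin{gather*}
(3,\infty),(4,\infty),(6,\infty);\quad (4,6),(6,6);\quad (3,8),(4,8),(6,8),(8,8);\\
(3,12),(6,12);\quad (4,12),(12,12);\quad (4,5),(5,5),(4,10),(10,10);\\
(5,6);\quad (3,10),(5,10);\quad (3,7),(4,7),(7,7),(3,14),(7,14);\\
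(3,9),(3,18),(9,18);\quad (4,18),(18,18);\quad (3,16),(8,16);\quad (5,20);\\
(3,24),(12,24);\quad (5,30);\quad (3,30),(15,30);\quad (5,8);\quad (3,11).
\end{gather*}
The field $\QQ(\cos\frac{2\pi}p,\cos\frac{2\pi}q)$ is constant on each class.

4) {\rm(\cite{JKRT,JKRT-vol})} Among the honeycombs in $\HH^3$ listed above, the only pairs with commensurable groups are $\{5,3,4\}$, $\{4,3,5\}$ and $\{6,3,3\}$, $\{6,3,4\}$. The ratios of the covolumes are $1:1$ and $2:5$. The covolumes of the groups of $\{3,3,3,5\}$, $\{4,3,3,5\}$, $\{5,3,3,5\}$ are in the ratio $2:17:52$.
\end{prop}

\subsection{Icosians}
\label{icosians}
Let $\varphi=(1+\sqrt5)/2$. We recall some facts about the icosian ring, see for example~\cite{BM}. The $120$ vertices of the polytope $\{3,3,5\}$ form a group of unit quaternions; we call them {\it roots}. The symmetries of the polytope are the maps $x\mapsto rxs$ and $x\mapsto r\bar xs$, where $r$ and $s$ are roots. The $\ZZ$-span $\II$ of the roots is a maximal order over $\ZZ[\varphi]$. Its elements of norm $1$ are the roots, and its one-sided ideals are principal. It is unimodular with respect to the form $(x,y)=\mathrm{tr}(x\bar y)$.

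Let $\pp$ be $(2)$ or $(\sqrt5)$, with residue field $\FF=\FF_4$ or $\FF_5$. Then $\II/\pp\II\cong M_2(\FF)$, the norm becomes the determinant, and the roots map onto $\mathrm{SL}_2(\FF)$.

\section{From honeycombs to lattices}
\label{lattices}

We realize $\HH^n$ as a sheet of the hyperboloid $\la x,x\ra=-1$ in $\RR^{n,1}$. For points $x,y$ at distance $\rho$ put $t(x,y)=\sinh^2(\rho/2)$, so that
$$
\la x,y\ra=-1-2t(x,y),\qquad \la x-y,x-y\ra=4t(x,y).
$$
We also put
$$
\zeta_m=e^{2\pi i/m},\qquad \mu_m=|1-\zeta_m|^2,\qquad \kappa_m=|1+\zeta_m|^2,\qquad\kappa_\infty=4 .
$$
For finite $m\ge3$, the number $\mu_m$ is a unit unless $m$ is a power of a prime $\ell$, and $\kappa_m$ is a unit unless $m$ is twice a power of a prime $\ell$. In these exceptional cases the number divides $\ell$.

\subsection{The edge lattice}
Let $T=\{p,q,\dots\}$ and $v\in V(T)$. Denote by $\gamma$ the value of $t$ on an edge. An {\it edge vector} at $v$ is a vector $e=w-v$, where $w$ is a neighbour of $v$. It has the form
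\begin{equation}
\label{edge}
e=2\gamma v+z,\qquad z\in v^\perp,\qquad \la z,z\ra=4\gamma(1+\gamma).
\end{equation}
A finite face of $T$ is a Euclidean regular $p$-gon in $\RR^{n,1}$. Hence the vertex figure, formed by the vectors $z$, has squared edge length $4\gamma\kappa_p$; this also holds for $p=\infty$. So $1+\gamma=\kappa_pr^2$, where $r$ is the ratio of the circumradius of the vertex figure to its edge.

Let $k$ be the field generated by the numbers $\cos(2\pi/m)$, where $m$ runs over the entries of the symbol of $T$. Let $\OO$ be its ring of integers. Then $\gamma\in k$. The {\it edge lattice} $\Lambda$ of $T$ is the $\OO$-span of the edge vectors at $v$. The points of $(v+\Lambda)\cap\HH^n$ are called {\it lattice points}.

\begin{lemma}
\label{lattice}
The lattice $\Lambda$ has rank $n+1$, and $\la\Lambda,\Lambda\ra\subset2\gamma\OO$. The sets $\Lambda$ and $v+\Lambda$ are $\Gamma$-invariant, and so do not depend on $v$. Every vertex is a lattice point, and $t(x,y)\in\gamma\OO$ for all lattice points $x,y$.
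\end{lemma}

\begin{proof}
For edge vectors $e,f$ at $v$ we have $\la e,f\ra=2\gamma(2-\kappa_ps)$, where $s$ is the squared ratio of a chord of the vertex figure to its edge. This ratio lies in $\OO$. For a polygon it equals $|1-\zeta_q^j|^2/\mu_q$, and for the other regular polytopes see~\cite{RP}. As the edge vectors span $\RR^{n,1}$, the first claim follows. Since $\la e,e\ra=4\gamma$, we also get $\la\lambda,\lambda\ra\in4\gamma\OO$ for all $\lambda\in\Lambda$.

The reflection in the bisector of the edge $e$ is
\begin{equation}
\label{reflection}
x\mapsto x-\frac{\la x,e\ra}{2\gamma}\,e .
\end{equation}
It preserves $\Lambda$ and takes $v$ to $v+e$. These reflections and the stabilizer of $v$ generate $\Gamma$, which proves the remaining claims.
\end{proof}

For a pair $(T,T')$ we put
$$
\alpha=\frac{\gamma'}{\gamma},\qquad \beta=\frac{\gamma'(1+\gamma')}{\gamma(1+\gamma)} .
$$
Both numbers are multiplicative along chains $T\supset T'\supset T''$.

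\begin{cor}
\label{star}
1) If $T\supset T'$, then $\alpha\in\OO$.

2) Suppose that $k=k'$, and that some vertex of $T'$ and all its neighbours are lattice points of $T$. Then $\Lambda'\subset\Lambda$, and all vertices of $T'$ are lattice points of $T$.
\end{cor}

\subsection{The plane}
For $T=\{p,q\}$ put $\zeta=\zeta_q$, $K=k(\zeta)$ and $\Delta=2\cos\frac{2\pi}p+2\cos\frac{2\pi}q$. Then
\begin{equation}
\label{gamma}
\gamma=\Delta/\mu_q,\qquad 1+\gamma=\kappa_p/\mu_q .
\end{equation}
Identify $v^\perp$ with $\CC$ by a similarity, in such a way that the edge vectors are $e_j=2\gamma v+\zeta^j$. Then $\Lambda$ consists of the vectors $2\gamma bv+\xi$ with $b\in\OO$ and $\xi\in b+(1-\zeta)\OO[\zeta]$. Since $e_{j-1}+e_{j+1}=(\zeta+\bar\zeta)e_j+2\Delta v$, we also have
\begin{equation}
\label{basis}
\Lambda=\OO e_0\oplus\OO e_1\oplus\OO\cdot2\Delta v .
\end{equation}
If $\alpha\in\OO$, the lattice points $w$ with $t(v,w)=\gamma'$ are the points $(1+2\gamma')v+\xi$, where $\xi$ belongs to
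$$
S=\{\,\xi\in\alpha+(1-\zeta)\OO[\zeta]\ :\ |\xi|^2=\beta\,\}.
$$
Denote by $w_K$ the number of roots of unity in $K$.

\begin{lemma}
\label{necessary}
Let $\{p,q\}\supset\{p',q'\}$.

1) $\zeta_{q'}\in K$, and the numbers $\alpha$, $\beta$, $\beta\mu_{q'}/\mu_q$ are algebraic integers.

2) $c\le|S|/q'$. If no prime of $k$ dividing $\beta$ splits in $K$, then $|S|\le w_K$.
\end{lemma}

\begin{proof}
The neighbours of $v$ in an inscribed copy give a subset of $S$ of the form $\{\zeta_{q'}^j\xi\}$. So $\zeta_{q'}\in K$, and $(1-\zeta_{q'})\xi$ is divisible by $1-\zeta$. This proves~1). Distinct copies give disjoint subsets, whence $c\le|S|/q'$.

If two elements of $S$ generate the same ideal in $K$, their ratio is a unit all of whose conjugates have modulus $1$, that is, a root of unity. If $\beta$ has no split prime divisors, this ideal is determined by $\beta$.
\end{proof}

\subsection{Dimension four}
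For the five honeycombs with compact cells, $\OO=\ZZ[\varphi]$. The values of $\gamma$ are given in Table~\ref{gamma4}.

\begin{table}[ht]
\caption{Honeycombs with compact cells in $\HH^4$}
\label{gamma4}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$\{5,3,3,3\}$&$\{5,3,3,4\}$&$\{3,3,3,5\}$&$\{4,3,3,5\}$&$\{5,3,3,5\}$\\
\hline
$\gamma$&$\varphi^{-3}/5$&$\varphi^{-1}/2$&$\varphi$&$\varphi^3$&$\sqrt5\,\varphi^2$\\
$1+\gamma$&$2\varphi^2/5$&$\varphi^2/2$&$\varphi^2$&$2\varphi^2$&$\varphi^4$\\
\hline
\end{tabular}
\end{table}

Let $T=\{p,3,3,5\}$. The vectors $z$ in~\eqref{edge} are the roots of a copy $H\subset v^\perp$ of $\II$, on which $\la x,y\ra=2\gamma(1+\gamma)(x,y)$. Every root is a difference of two roots, so
\begin{equation}
\label{split}
\Lambda=\OO\cdot2\gamma v\oplus H .
\end{equation}
A vertex has the form $(1+2t)v+h$ with $t\in\gamma\OO$ and $h\in H$. By~\eqref{reflection}, the reflection corresponding to the edge vector $2\gamma v+r$ changes $h$ as follows:
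\begin{equation}
\label{move}
h\mapsto h+\bigl(1+2t-(1+\gamma)(h,r)\bigr)\,r .
\end{equation}

\section{Visible inscriptions}
\label{visible}

In this section the edges of $T'$ are short chords of $T$, which can be listed directly.

\begin{lemma}
\label{short}
Let $v$ be a vertex of $T=\{p,q,\dots\}$.

1) Consider the vertices distinct from $v$ and not adjacent to it. If $p\ge4$, those nearest to $v$ lie two steps from $v$ along a face. If $T=\{3,q\}$, those nearest to $v$ are the $q$ images of $v$ under the reflections in the opposite sides of the faces at $v$.

2) If $T=\{p,3\}$, then there are $15$ vertices $w\ne v$ with $t(v,w)\le(\kappa_p-1)^2\gamma$. Three of them have $t=\gamma$, six have $t=\kappa_p\gamma$, and six have $t=(\kappa_p-1)^2\gamma$.
\end{lemma}

\begin{proof}
1) By Proposition~\ref{descent}, a nearest such vertex $w$ is adjacent to a neighbour $u$ of $v$. The distance from $v$ to $w$ increases with the angle $vuw$, which gives the claim.

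2) By the same proposition, a vertex at graph distance at least $4$ from $v$ is strictly farther from $v$ than some vertex at graph distance $3$. A path with three edges either follows a face or is a zigzag, and its ends are closer in the first case. The listed values of $t$ are those of the chords spanning one, two and three sides of a face.
\end{proof}

\begin{prop}
\label{series}
The following are complete compounds, with $m\ge5$ in the first one and $m\ge4$ in the others:
\begin{gather*}
\{4,m\}[2\{m,m\}],\qquad \{3,2m\}[3\{m,2m\}],\\
2\{3,2m\}[3\{2m,m\}],\qquad \{2m,m\}[2\{m,2m\}].
\end{gather*}
\end{prop}

\begin{proof}
Colour the vertices of $\{4,m\}$ properly with two colours. The neighbours of a white vertex form a regular $m$-gon, and these polygons are the faces of an $\{m,m\}$.

Colour the vertices of $\{3,2m\}$ properly with three colours. Deleting one colour leaves a $\{2m,m\}$. The vertices of a single colour form a regular $m$-gon around each of the other vertices, and these polygons are the faces of an $\{m,2m\}$.

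In each case an edge of $T'$ is an edge of $T$ or one of the next shortest chords. By Lemma~\ref{short}, the copies just described use all such chords, so there are no further copies.
\end{proof}

By~\eqref{gamma}, the values of $\beta$ for the inscriptions $\{4,m\}\supset\{m,m\}$, $\{3,2m\}\supset\{2m,m\}$ and $\{2m,m\}\supset\{m,2m\}$ are respectively
\begin{equation}
\label{betaseries}
\kappa_m,\qquad 1,\qquad \kappa_m\kappa_{2m}.
\end{equation}

The next two compounds are those of Garner~\cite{Gar}. We need to know that they contain all inscribed copies.

\begin{prop}
\label{three}
The compounds $2\{5,3,4\}[5\{4,3,5\}]$ and $\{6,3,3\}[5\{6,3,4\}]$ exist and are complete. In both cases $\Gamma$ is transitive on the components.
\end{prop}

\begin{proof}
The bisector of any diagonal of a face of $T$ is a mirror of $\Gamma$. So, by Proposition~\ref{descent}, we have $T\supset T'$ as soon as the edges of $T'$ at one vertex are diagonals of faces of $T$.

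For the first pair, $\gamma=\varphi^{-1}/2$ and $\gamma'=\varphi/2=\kappa_5\gamma$. By Lemma~\ref{short}, the vertices $w$ with $t(v,w)=\gamma'$ are the ends of the $24$ diagonals of the pentagons at $v$. Take the coordinate axes in $v^\perp$ along the edges. Then the directions of these diagonals are the permutations of $(\pm\varphi,\pm1,0)$. The even permutations form an icosahedron, and so do the odd ones. The scalar product of two non-proportional vectors of this set is $\pm\varphi$ only if they lie in the same one of these icosahedra, so the set contains no other icosahedron. Thus $c=2$, and a transposition of coordinates exchanges the two copies.

For the second pair, $\gamma=1/8$ and $\gamma'=1/2$. The four edge vectors satisfy $\la e_i,e_j\ra=-2\gamma$ for $i\ne j$. A vertex $v+\sum b_ie_i$ with $t=4\gamma$ has $b_i\in\ZZ$, $\sum b_i=4$ and $\sum b_i^2=8$. So it is one of the six points $v+2e_i+2e_j$, which are opposite to $v$ in the six hexagons at $v$. These points form an octahedron, so $c=1$.

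The values of $d$ follow from Lemma~\ref{finite} and Proposition~\ref{commens}, since $a(T)$ is the covolume of $\Gamma$ multiplied by the order of a vertex stabilizer.
\end{proof}

\section{Which lattice points are vertices?}
\label{saturation}

By Corollary~\ref{star}, it is easy to place the vertices of $T'$ among the lattice points of $T$. To obtain an inscription we need a converse to Lemma~\ref{lattice}.

\subsection{The plane}
The idea is that the circumscribed disc of a face is too small to contain a lattice point, except possibly its centre.

\begin{lemma}
\label{empty}
Let $T=\{p,q\}$, where the unordered pair $(p,q)$ is one of
\begin{gather*}
(3,\infty),\ (3,7),\ (3,8),\ (3,18),\ (4,5),\ (4,12),\\
(3,9),\ (3,12),\ (3,30),\ (5,30).
\end{gather*}
Suppose that a lattice point $w$ is not a vertex. Then the pair is in the second line, $w$ is the centre of a face, and $t(v,w)\notin\OO$ for every vertex $v$.
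\end{lemma}

\begin{proof}
Let $F$ be a face containing $w$, and let $o$ be its centre (an isotropic vector if $p=\infty$). Let $v$ be a vertex of $F$, and let $e_0,e_1$ be the sides of $F$ at $v$. They are orthogonal to $o$, so~\eqref{basis} gives
$$
h:=\frac{\la w,o\ra}{\la v,o\ra}=1+2\Delta s,\qquad s\in\OO .
$$
Since $w$ lies strictly inside the circle or horocycle circumscribed about $F$, we have $0<h<1$. This is impossible for $\{\infty,3\}$, where $\Delta=1$ and $\OO=\ZZ$.

Let $p<\infty$, and let $R$ be the circumradius of $F$. Put $C=\cosh^2R$. Then
$$
C=\cot^2\frac\pi p\,\cot^2\frac\pi q=\frac{\kappa_p\kappa_q}{\mu_p\mu_q},\qquad C-1=\frac{4\Delta}{\mu_p\mu_q}.
$$
Hence the number
$$
D=\frac{h^2C-C}{C-1}=\kappa_p\kappa_q\,s\,(1+\Delta s)
$$
is a non-zero element of $\OO$. As $1\le\la w,o\ra^2=h^2C<C$, we have $|D|\le1$, with equality only if $w=o$.

Let $\sigma$ be a non-identity embedding of $k$ in $\RR$. Then $0<C^\sigma<1/2$. Indeed, for the nine finite pairs in the order listed, the largest values of $C^\sigma$ are less than
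$$
0.22,\quad 0.06,\quad 0.24,\quad 0.11,\quad 0.08,\quad 0.48,\quad 0.03,\quad 0.42,\quad 0.38 .
$$
In particular $\Delta^\sigma<0$. So, by~\eqref{edge} and~\eqref{gamma}, the form on $k\Lambda$ becomes negative definite under $\sigma$. The line $\RR o$ is defined over $k$, and $h^2C=\la w,o\ra^2/(\la w,w\ra\la o,o\ra)$. By the Cauchy--Schwarz inequality, $0\le(h^2C)^\sigma\le1$. Together with $C^\sigma<1/2$ this gives $|D^\sigma|\le1$.

The norm of $D$ is a non-zero integer, so $|D|=1$. Therefore $w=o$, the number $\kappa_p\kappa_q$ is a unit, and $1/C=h^2$ is a square in $k$. The unit condition excludes $(3,8)$, $(3,18)$, $(4,5)$ and $(4,12)$. For $(3,7)$ the norm of $1/C$ is $189$, which is not a square.

It remains to prove the last claim for the pairs $(\ell,m)$ in the second line, where $\ell=3$ or $5$. In each case $\QQ(\zeta_m)$ has exactly one prime over $\ell$. Let $\|\cdot\|$ be the corresponding absolute value, and note that $\|\mu_\ell\|<\|\mu_m\|\le1$. The honeycomb $T$ and its dual are, in some order, $T_1=\{m,\ell\}$ and $T_2=\{\ell,m\}$. Since $o$ is a lattice point, the vertices of both lie in $k\Lambda$.

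Suppose that $\|\la x,y\ra\|\le1$ for some $x\in V(T_1)$ and $y\in V(T_2)$. The rotation of order $m$ about $y$ makes $y^\perp\cap k\Lambda$ a line over $\QQ(\zeta_m)$, on which the form is a multiple of the relative norm. Since $\|\cdot\|$ is invariant under complex conjugation and $\ell$ is odd, on this line we have
$$
\|\la z,z'\ra\|^2\le\|\la z,z\ra\|\cdot\|\la z',z'\ra\| .
$$
Let $y'$ be a vertex of $T_2$ nearest to $x$, so that $\la x,y'\ra^2=C$. Write $x=by+z$ and $y'=b'y+z'$ with $z,z'\in y^\perp$. Then $\la z,z\ra=b^2-1$ and $\la z',z'\ra=b'^2-1$. We have $\|b\|\le1$ by assumption, and $\|b'\|\le\|\mu_m\|^{-1}$ by Lemma~\ref{lattice} applied to $T_2$. Hence $\|\la x,y'\ra\|\le\|\mu_m\|^{-1}$. This contradicts
$\|C\|=\|\mu_\ell\mu_m\|^{-1}>\|\mu_m\|^{-2}$.
\end{proof}

\begin{notation}
In Table~\ref{basic} we put
$$
\tau=2\cos\tfrac{2\pi}7,\qquad \eta=\zeta_7+\zeta_7^2+\zeta_7^4,\qquad \theta=1-\zeta_9^2,\qquad \epsilon=1+\sqrt2 .
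$$
In the last row, $\{p,q\}$ is any of $\{12,3\}$, $\{12,4\}$, $\{18,3\}$, $\{30,3\}$, $\{30,5\}$.
\end{notation}

\begin{table}[ht]
\caption{Basic sporadic inscriptions}
\label{basic}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$T$&$T'$&$\alpha$&$\xi$\\
\hline
$\{5,4\}$&$\{10,4\}$&$\varphi^2$&$\varphi+i$\\
$\{7,3\}$&$\{14,3\}$&$2+\tau$&$1+\tau+\zeta_3$\\
$\{3,7\}$&$\{4,7\}$&$(1+\tau)^2$&$(1+\tau)\eta$\\
$\{3,8\}$&$\{6,8\}$&$\epsilon^2$&$\epsilon(1+\sqrt{-2})$\\
$\{3,7\}$&$\{7,7\}$&$2(1+\tau)^2$&$(1+\tau)(1+\zeta_7)\eta$\\
\hline
$\{\infty,3\}$&$\{\infty,6\}$&$9$&$3\sqrt{-3}$\\
$\{8,3\}$&$\{8,6\}$&$3\epsilon^2$&$3\epsilon$\\
$\{4,5\}$&$\{4,10\}$&$\sqrt5\,\varphi^3$&$\sqrt5\,\varphi^2$\\
$\{3,7\}$&$\{3,14\}$&$\kappa_7\mu_7/\mu_{14}$&$(1+\zeta_7)\mu_7/\mu_{14}$\\
$\{3,9\}$&$\{3,18\}$&$|\theta|^2\mu_9/\mu_{18}$&$\theta\mu_9/\mu_{18}$\\
$\{9,3\}$&$\{3,18\}$&$3|\theta|^2/\mu_{18}$&$3\theta/\bigl((1+\zeta_9)\mu_{18}\bigr)$\\
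$\{p,q\}$&$\{q,p\}$&$\mu_q/\mu_p$&$\alpha(1+\zeta_q)/(1+\zeta_p)$\\
\hline
\end{tabular}
\end{table}

\begin{prop}
\label{exist}
For each pair in Table~\ref{basic}, the honeycomb $T'$ can be inscribed in $T$. For the five pairs in the upper part, $c=2$, every chord with $t=\gamma'$ is an edge of exactly one copy, and each reflection in $\Gamma$ fixing a vertex exchanges the two copies through this vertex.
\end{prop}

\begin{proof}
In every row $k=k'$, and $\xi$ and $\zeta_{q'}$ lie in $K$. The value of $\alpha$ and the equality $|\xi|^2=\beta$ follow from~\eqref{gamma} and the identities
\begin{gather*}
\tau^3+\tau^2-2\tau-1=0,\qquad 2\cos\tfrac\pi7=\tau^2+\tau-1,\qquad |\eta|^2=2,\\
2\cos\tfrac\pi9-1=|\theta|^2\bigl(2\cos\tfrac{2\pi}9-1\bigr).
\end{gather*}

We claim that $\zeta_{q'}^j\xi\in S$ for all $j$. In the upper part $q'=q$, and it suffices to check that $\xi\equiv\alpha$ modulo $1-\zeta$. This is seen by substituting $1$ for $\zeta$. For example, if $q=7$, then $\tau\equiv2$ and $\eta\equiv3$.

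For the lower part, let $\dd$ be the different of $K/k$. The trace dual of $\OO[\zeta]$ is $(\zeta-\bar\zeta)^{-1}\OO[\zeta]$, and it contains $\dd^{-1}$. Since $(1-\zeta)(\zeta-\bar\zeta)=\mu_q(1+\zeta)$, we obtain
$$
(1-\zeta)\OO[\zeta]\ \supset\ \mu_q\OO+\mu_q(1+\zeta)\dd^{-1}.
$$
In each row of the lower part, $\alpha\in\mu_q\OO$ and $\xi\in\mu_q(1+\zeta)\dd^{-1}$. Indeed, $1+\zeta$ is a unit for odd $q$, and all the denominators are units except $1+\zeta_{18}$, which generates $\dd$. This proves the claim.

Let $T'$ be the honeycomb in which $v$ has the neighbours $(1+2\gamma')v+\zeta_{q'}^j\xi$. By Corollary~\ref{star}, all its vertices are lattice points of $T$. If $T$ is in the second line of Lemma~\ref{empty}, then $q'$ is $12$, $18$ or $30$. So $\gamma'\in\OO$, and $t(v,w)\in\OO$ for all $w\in V(T')$. In all cases Lemma~\ref{empty} gives $T\supset T'$.

In the upper part, $\beta$ generates a prime of $k$ (over $5$, $7$, $2$, $3$, $2$ respectively) which is unramified in $K$. So $\xi$ and $\bar\xi$ generate two distinct primes, and every element of $S$ is $\xi$ or $\bar\xi$ times a root of unity. For even $q$ we have $w_K=q$. For odd $q$ we have $w_K=2q$, but $-\xi,-\bar\xi\notin S$, because $2\alpha$ is not divisible by $1-\zeta$. Thus $S$ consists of the two orbits $\{\zeta^j\xi\}$ and $\{\zeta^j\bar\xi\}$. The reflections fixing $v$ act by $z\mapsto\zeta^j\bar z$, and so exchange these orbits.
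\end{proof}

\subsection{Dimension four}

\begin{lemma}
\label{empty4}
Every lattice point of $\{3,3,3,5\}$ is a vertex.
\end{lemma}

\begin{proof}
Let $w$ be a lattice point, $v$ a vertex nearest to it, and $t=t(v,w)$. Then $t\in\OO$. The circumradius $R$ of a cell satisfies $\sinh^2R=\frac25\cdot4\varphi<8$, so $0\le t<1$. The conjugate of $\gamma(1+\gamma)=\varphi^3$ is negative, so the conjugate form is negative definite, and the conjugate of $t$ lies in $[-1,0]$. The norm of $t$ is thus less than $1$ in absolute value, and $t=0$.
\end{proof}

\begin{prop}
\label{four}
There are complete compounds
$$
10\{3,3,3,5\}[85\{4,3,3,5\}]\quad\text{and}\quad 12\{3,3,3,5\}[312\{5,3,3,5\}].
$$
In both cases $\Gamma$ is transitive on the components.
\end{prop}

\begin{proof}
Here $\alpha\in\OO$, and $\beta$ is $2\varphi^2$ or $\sqrt5\,\varphi^3$. So $\beta$ is a totally positive generator of a prime $\pp$ with residue field $\FF=\FF_4$ or $\FF_5$. By~\eqref{split}, Corollary~\ref{star} and Lemma~\ref{empty4}, the copies of $T'$ through $v$ correspond to the sublattices $J\subset\II$ which are images of $\II$ under a similarity multiplying norms by $\beta$.

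Such sublattices are counted in~\cite{BM}; we recall the argument. The dual of $J$ is $\beta^{-1}J$, so $\pp\II\subset J$, and $J/\pp\II$ is a plane in $M_2(\FF)$ on which the determinant vanishes. These planes are the $|\FF|+1$ minimal left ideals and the $|\FF|+1$ minimal right ideals. Conversely, the preimage of such a plane is a principal one-sided ideal. Its generator may be chosen of norm $\beta$, since totally positive units of $\OO$ are squares.

So $c=2(|\FF|+1)$. The roots map onto $\mathrm{SL}_2(\FF)$, and conjugation exchanges left and right ideals. Hence the stabilizer of $v$ is transitive on the copies through $v$. By Lemma~\ref{finite} and Proposition~\ref{commens}, $d/c$ equals $17/2$ or $26$.
\end{proof}

\section{Obstructions modulo a prime}
\label{obstructions}

Several pairs satisfy all the divisibility conditions above and still give no inscription. We exclude them by finding a vertex of $T'$ in a residue class which contains no vertices of $T$. Congruences are used in a similar spirit in~\cite{FT} to exclude embeddings of simplicial reflection groups. The first lemma below rests on the usual description of Kneser neighbours of a unimodular lattice.

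Throughout this section $\OO$ and all lattices are localized at a prime $\pp$ of $k$, with uniformizer $\varpi$ and residue field $\FF$.

\begin{lemma}
\label{neighbour}
Let $n$ be even, $k=k'$, and let $\pp$ be odd. Suppose that

{\rm(a)} the lattice $M=\varpi\Lambda$ is unimodular, and $V(T)\subset\Lambda\setminus M$;

{\rm(b)} for $v\in V(T')$ we have $\Lambda'=\OO v\oplus H$, where $H\subset v^\perp$ is unimodular and $H/\varpi H$ is a sum of hyperbolic planes;

{\rm(c)} the projections to $H$ of the edge vectors of $T'$ at $v$ represent all vectors of $H/\varpi H$ with square $4\gamma'(1+\gamma')$.

\noindent
Then $T'$ is not inscribed in $T$.
\end{lemma}

\begin{proof}
Suppose that $T\supset T'$. Then $\Lambda'\subset\varpi^{-1}M$, and passing to dual lattices we get $\varpi M\subset\Lambda'$. The image $U$ of $\varpi M$ in $\Lambda'/\varpi\Lambda'$ is totally isotropic. Since $M$ is unimodular, a vector of $\Lambda'$ lies in $M$ if and only if its class is orthogonal to $U$.

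Extend $U$ to a maximal totally isotropic subspace $P$. By (b) and Witt's theorem, $P^\perp/P$ is isometric to the line spanned by the class of $v$. So there is $y\in P^\perp$ with $\la y,y\ra=-1$. As $v\notin M$, the class of $v$ is not orthogonal to $P$. Adding a vector of $P$ to $y$, we may therefore assume that $\la y,v\ra=-1-2\gamma'$. By (c), $y$ is then the class of a neighbour $w$ of $v$ in $T'$. But $y\perp U$, so $w\in M$, contrary to (a).
\end{proof}

\begin{prop}
\label{oddprime}
There are no inscriptions $\{20,5\}\supset\{5,20\}$, $\{24,3\}\supset\{12,24\}$ or $\{5,3,3,3\}\supset\{4,3,3,5\}$.
\end{prop}

\begin{proof}
Consider the planar pairs, with $T=\{p,q\}$, and let $\pp$ be the prime of $k$ over $q$. Then $\FF$ is $\FF_5$ or $\FF_9$, we have $(\mu_q)=\pp^2$, and $\pp$ splits in $K=\QQ(\zeta_p)$. The norms of $\Delta$ and $\Delta'$ are $\pm4$ for the first pair and $\pm2$ for the second. So $(\gamma)=\pp^{-2}$, while $\gamma'$ and $1+\gamma'$ are units.

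The Gram determinant of the basis~\eqref{basis} is $-16\gamma^3\Delta\kappa_p^2\kappa_q$, which is $\gamma^3$ times a unit. By Lemma~\ref{lattice}, $\varpi\Lambda$ is unimodular. Also, $v$ is a unit multiple of a basis vector, which gives (a). Since $1-\zeta_p$ is a unit, $\Lambda'=\OO v\oplus\OO[\zeta_p]$, and (b) holds because $\pp$ splits. A hyperbolic plane over $\FF$ has $|\FF|-1$ vectors of any given non-zero square. As $|\FF|-1$ divides $p$, the powers of $\zeta_p$ give that many distinct classes. This proves (c).

For the third pair take $\pp=(\sqrt5)$. The five edge vectors form a basis of $\Lambda$, and $\la e_i,e_j\ra=-2\gamma\varphi^{-1}$ for $i\ne j$. The Gram determinant is $-2\varphi^5(2\gamma)^5$, we have $(\gamma)=\pp^{-2}$, and $\sum e_i=2\varphi^{-3}v$. This gives (a). Conditions (b) and (c) follow from~\eqref{split} and Section~\ref{icosians}.
\end{proof}

\begin{prop}
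\label{no5333}
There is no inscription $\{5,3,3,3\}\supset\{5,3,3,5\}$.
\end{prop}

\begin{proof}
Suppose that there is one. Let $\varpi=\sqrt5$, $M=\varpi\Lambda$ and $v\in V(T')$. Condition (a) of Lemma~\ref{neighbour} holds, as we have just seen. Write $\Lambda'=\OO\cdot2\gamma'v\oplus H$. Now $(\gamma')=\pp$, so $\la H,H\ra\subset\pp$, and the dual of $H$ in $v^\perp$ is $\varpi^{-1}H$.

We first show that $v\in M+H$. A vector of the lattice dual to $M+H$ lies in $M$ and has the form $x=bv+\varpi^{-1}h$, with $b\in k$ and $h\in H$. Then $b^2=\varpi^{-2}\la h,h\ra-\la x,x\ra\in\pp^{-1}$. So $b\in\OO$ and $\la x,v\ra\in\OO$, as required. Choose $h_0\in H$ with $v+h_0\in M$.

Modulo $\varpi H$, the map~\eqref{move} for $T'$ is the linear reflection along $r$ followed by the translation by $r$. The linear reflection is also a symmetry of $T'$, and the roots generate $H/\varpi H$ additively. Hence $T'$ has a vertex $w=(1+2t)v+h$ with $h\equiv h_0$ modulo $\varpi H$. Here $t\in\pp$, so $w-(v+h_0)\in\varpi\Lambda=M$. Thus $w\in M$, which contradicts (a).
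\end{proof}

\begin{prop}
\label{no5334}
Neither $\{4,3,3,5\}$ nor $\{5,3,3,5\}$ can be inscribed in $\{5,3,3,4\}$.
\end{prop}

\begin{proof}
Take $\pp=(2)$, and note that $\varphi^3\equiv\sqrt5\equiv1$ modulo $2$. Suppose that $T\supset T'$ and $v\in V(T')$. The edge vectors of $T$ at $v$ are $\varphi^{-1}v\pm f_i$, where $\la f_i,f_j\ra=\varphi\delta_{ij}$. Let $E$ be the unimodular lattice spanned by $f_1,\dots,f_4$, and put $h_0=\varphi\sum f_i$. Write $\Lambda'=\OO\cdot2\gamma'v\oplus H$. Then $H\subset E$.

It is enough to find a vertex $w=(1+2t)v+h$ of $T'$ with $h\equiv h_0$ modulo $2E$. Indeed, for such a vertex $\la w,\varphi^{-1}v\pm f_i\ra\equiv\varphi^{-1}+\varphi^2\equiv0$, so $\la w,\Lambda\ra\subset2\OO$. On the other hand, an edge vector $e$ of $T$ at $w$ has $\la w,e\ra=-\varphi^{-1}$.

Let $T'=\{4,3,3,5\}$. The dual of $H$ is $\frac14H$, and $\la h,h\ra\in8\OO$ for $h\in H$. If $x=\sum x_if_i\in E$ and $\la x,H\ra\subset2\OO$, then $x\in\frac12H$. So $\la x,x\ra$ is even. Hence $\sum x_i$ is even, and so is $\la x,h_0\ra$. By duality in $E/2E$ this means that $h_0\in H+2E$. Since $1+\gamma'$ is even, the map~\eqref{move} is the translation by $r$ modulo $2H$. So every class in $H/2H$ occurs as the projection of a vertex, and the required $w$ exists.

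Let $T'=\{5,3,3,5\}$. The dual of $H$ is $\frac12H$, and $\la h,h\ra\in4\OO$ for $h\in H$. As above, $\la h,h_0\ra$ is even for all $h\in H$, and therefore $h_0\in H$. The norm of $h_0$ as an icosian is
$$
\frac{\la h_0,h_0\ra}{4\gamma'(1+\gamma')}=\frac{\varphi^3}{\sqrt5\,\varphi^6}\equiv1\pmod 2 .
$$
The roots map onto $\mathrm{SL}_2(\FF_4)$, so some root is congruent to $h_0$ modulo $2H$. The corresponding neighbour of $v$ is the required vertex.
\end{proof}

\section{Classification of inscriptions}
\label{classification}

\begin{theorem}
\label{inscriptions}
Let $T$ and $T'$ be honeycombs in $\HH^n$, $n\ge2$. A copy of $T'$ can be inscribed in $T$ if and only if the pair occurs in Table~\ref{main}. For each such pair, all inscribed copies are equivalent under $\Gamma(T)$, and together they form the compound $cT[dT']$ shown in the table.
\end{theorem}

\begin{table}[ht]
\caption{Complete compounds $cT[dT']$ (the factor $c=1$ is omitted)}
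\label{main}
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|lll|}
\hline
\multicolumn{3}{|c|}{Series in $\HH^2$}\\
\hline
\multicolumn{3}{|l|}{$m\ge5$:\quad $\{4,m\}[2\{m,m\}]$}\\
\multicolumn{3}{|l|}{$m\ge4$:\quad $\{3,2m\}[3\{m,2m\}]$,\ \ $2\{3,2m\}[3\{2m,m\}]$,\ \ $\{2m,m\}[2\{m,2m\}]$}\\
\hline
\multicolumn{3}{|c|}{Sporadic compounds in $\HH^2$}\\
\hline
$\{3,7\}[8\{3,14\}]$&$2\{3,7\}[24\{14,7\}]$&$\{3,7\}[24\{7,14\}]$\\
$\{3,9\}[4\{3,18\}]$&$2\{3,9\}[12\{18,9\}]$&$\{3,9\}[12\{9,18\}]$\\
$\{9,3\}[12\{3,18\}]$&$2\{9,3\}[36\{18,9\}]$&$\{9,3\}[36\{9,18\}]$\\
$\{12,3\}[4\{3,12\}]$&$2\{12,3\}[12\{12,6\}]$&$\{12,3\}[12\{6,12\}]$\\
$\{18,3\}[6\{3,18\}]$&$2\{18,3\}[18\{18,9\}]$&$\{18,3\}[18\{9,18\}]$\\
$\{30,3\}[10\{3,30\}]$&$2\{30,3\}[30\{30,15\}]$&$\{30,3\}[30\{15,30\}]$\\
$\{4,5\}[6\{4,10\}]$&$\{4,5\}[12\{10,10\}]$&$\{5,5\}[6\{10,10\}]$\\
$\{12,4\}[3\{4,12\}]$&$\{12,4\}[6\{12,12\}]$&$\{30,5\}[6\{5,30\}]$\\
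$\{3,8\}[6\{8,8\}]$&$\{8,4\}[4\{8,8\}]$&$\{8,3\}[10\{8,6\}]$\\
$\{\infty,3\}[4\{\infty,6\}]$&$2\{5,4\}[6\{10,4\}]$&$2\{7,3\}[8\{14,3\}]$\\
$2\{3,7\}[9\{4,7\}]$&$2\{3,8\}[10\{6,8\}]$&$2\{3,7\}[18\{7,7\}]$\\
\hline
\multicolumn{3}{|c|}{Compounds in $\HH^3$}\\
\hline
\multicolumn{3}{|l|}{$2\{5,3,4\}[5\{4,3,5\}]$,\qquad $\{6,3,3\}[5\{6,3,4\}]$}\\
\hline
\multicolumn{3}{|c|}{Compounds in $\HH^4$}\\
\hline
\multicolumn{3}{|l|}{$10\{3,3,3,5\}[85\{4,3,3,5\}]$,\qquad $12\{3,3,3,5\}[312\{5,3,3,5\}]$}\\
\hline
\end{tabular}
\end{table}

The rest of this section is the proof. We use Lemma~\ref{finite} throughout. The two groups are commensurable, $a(T)<a(T')$, and $d$ is determined by $c$.

\subsection{Existence and the number of copies in the plane}
\label{counts}
The series were treated in Proposition~\ref{series}. With three exceptions, each sporadic pair either occurs in Table~\ref{basic} or is obtained from such a pair by composition with a member of a series. Two of the exceptions come from the chain
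$$
\{3,8\}\supset\{8,4\}\supset\{4,8\}\supset\{8,8\}.
$$
The third one is $\{5,5\}\supset\{10,10\}$. To construct it, colour the vertices of $\{4,5\}$ with two colours. Each colour class is a $\{5,5\}$ with $t=2\gamma$ on its edges, so $t\in2\gamma\OO$ for any two vertices of the same colour. The edges of an inscribed $\{4,10\}$ have $t=\sqrt5\,\varphi^3\gamma$, and therefore join vertices of different colours. Hence each $\{10,10\}$ inscribed in this $\{4,10\}$ lies in a $\{5,5\}$.

For the upper part of Table~\ref{basic}, the value of $c$ and the transitivity of $\Gamma$ are given by Proposition~\ref{exist}. For every other sporadic pair, Table~\ref{basic} and~\eqref{betaseries} show that $\beta$ divides a power of the prime $\ell$ indicated below.

\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
$T$&$K$&$w_K$&$\ell$\\
\hline
$\{\infty,3\}$&$\QQ(\zeta_3)$&$6$&$3$\\
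$\{8,3\}$&$\QQ(\sqrt2,\zeta_3)$&$6$&$3$\\
$\{3,8\}$, $\{8,4\}$&$\QQ(\zeta_8)$&$8$&$2$\\
$\{4,5\}$, $\{5,5\}$&$\QQ(\zeta_5)$&$10$&$5$\\
$\{12,3\}$; $\{12,4\}$&$\QQ(\zeta_{12})$&$12$&$3$; $2$\\
$\{3,7\}$&$\QQ(\zeta_7)$&$14$&$7$\\
$\{3,9\}$, $\{9,3\}$, $\{18,3\}$&$\QQ(\zeta_9)$&$18$&$3$\\
$\{30,3\}$; $\{30,5\}$&$\QQ(\zeta_{15})$&$30$&$3$; $5$\\
\hline
\end{tabular}
\end{center}
\smallskip

In each case $K$ has only one prime over $\ell$, so $c\le w_K/q'$ by Lemma~\ref{necessary}. This gives $c=1$, unless $T'=\{2m,m\}$ and the inscription was constructed through $\{3,2m\}$. When $c=1$, both $\Gamma$ and $\Gamma^+$ are transitive on the copies, since they are transitive on the vertices.

In the remaining case the bound is $c\le2$, and it is attained inside the copies of $\{3,2m\}$. So every copy of $\{2m,m\}$ is the complement of a copy of $\{m,2m\}$ in the unique $\{3,2m\}$ containing the latter. Hence $\Gamma^+$ is transitive on the copies of $\{2m,m\}$ too. This argument also covers $T=\{3,2m\}$.

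\subsection{Non-arithmetic groups in the plane}
Let $T\supset T'$ with non-arithmetic groups. Let $\Omega$ be the common commensurator of $\Gamma^+(T)$ and $\Gamma^+(T')$. If both groups were equal to $\Omega$, then $V(T)$ and $V(T')$ would be $\Omega$-orbits, and so would coincide. By Proposition~\ref{commens} we are left with two cases:
\begin{itemize}
\item $\Omega=(2,4,m)$, and $T$, $T'$ are among $\{m,4\}$, $\{4,m\}$, $\{m,m\}$;
\item $\Omega=(2,3,2m)$, and $T$, $T'$ are among $\{2m,3\}$, $\{3,2m\}$, $\{2m,m\}$, $\{m,2m\}$.
\end{itemize}
The first honeycomb in each list has rotation group $\Omega$, so the stabilizer of its vertex in $\Omega$ has order $4$ or $3$ respectively. This is less than the valence of any other honeycomb in the same list. Hence the first honeycomb shares no vertex with the others. The remaining pairs with $a(T)<a(T')$ belong to the series.

\subsection{Arithmetic groups in the plane}
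Here $k=k'$ by Proposition~\ref{commens}, and then $K=K'$ by Lemma~\ref{necessary}. Split each commensurability class according to the field $K$, and discard the parts containing only one honeycomb. The following parts remain. They are separated by semicolons, and each is ordered by increasing $a(T)$, see~\eqref{area}.
\begin{gather*}
\{\infty,3\},\{\infty,6\};\qquad \{4,6\},\{6,6\};\qquad \{8,3\},\{8,6\};\\
\{3,8\},\{8,4\},\{4,8\},\{6,8\},\{8,8\};\\
\{12,3\},\{3,12\},\{12,6\},\{6,12\};\qquad \{12,4\},\{4,12\},\{12,12\};\\
\{4,5\},\{5,5\},\{4,10\},\{10,10\};\qquad \{5,4\},\{10,4\};\\
\{3,10\},\{10,5\},\{5,10\};\qquad \{7,3\},\{14,3\};\\
\{3,7\},\{4,7\},\{3,14\},\{7,7\},\{14,7\},\{7,14\};\\
\{9,3\},\{18,3\},\{3,9\},\{3,18\},\{18,9\},\{9,18\};\\
\{4,18\},\{18,18\};\qquad \{3,16\},\{16,8\},\{8,16\};\\
\{20,5\},\{5,20\};\qquad \{24,3\},\{3,24\},\{24,12\},\{12,24\};\\
\{30,5\},\{5,30\};\qquad \{30,3\},\{3,30\},\{30,15\},\{15,30\}.
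\end{gather*}
Take a pair from one part, with $T$ preceding $T'$, which is not in Table~\ref{main}. An inscription for this pair, composed if necessary with members of the series, would give one of the ten inscriptions in Table~\ref{excluded}. None of these exists, for the reasons stated there. The first four rows use Lemma~\ref{necessary}, and the next four use Proposition~\ref{descent} and Lemma~\ref{short}.

\begin{table}[ht]
\caption{Excluded pairs}
\label{excluded}
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|c|c|l|}
\hline
$T$&$T'$&reason\\
\hline
$\{8,4\}$&$\{6,8\}$&$\beta\mu_8/\mu_4=3\epsilon/\sqrt2$ is not integral\\
$\{6,8\}$&$\{8,8\}$&$\beta=4/3$\\
$\{5,5\}$&$\{4,10\}$&$\alpha=\sqrt5\,\varphi^3/2$\\
$\{4,7\}$&$\{7,14\}$&$\beta$ has norm $7^3/2^3$\\
$\{3,14\}$&$\{7,7\}$&$\alpha<1$\\
$\{9,3\}$&$\{18,3\}$&$1<\alpha=|\theta|^2<\kappa_9$\\
$\{9,3\}$&$\{3,9\}$&$\alpha=(\kappa_9-1)^2$: six such chords at $v$, nine needed\\
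$\{18,3\}$&$\{3,9\}$&$\alpha=\kappa_{18}$: six such chords at $v$, nine needed\\
$\{20,5\}$&$\{5,20\}$&Proposition~\ref{oddprime}\\
$\{24,3\}$&$\{12,24\}$&Proposition~\ref{oddprime}\\
\hline
\end{tabular}
\end{table}

\subsection{Higher dimensions}
For $n=3$ the theorem follows from Propositions~\ref{commens} and~\ref{three}. For $n=5$ there is only one honeycomb. For $n=4$ the group of $\{4,3,4,3\}$ is the only one which is not cocompact, so both $T$ and $T'$ are in Table~\ref{gamma4}.

The condition $\alpha\in\OO$ shows that $T'$ is neither $\{5,3,3,3\}$ nor $\{5,3,3,4\}$. If the vertex figure of $T$ is $\{3,3,5\}$, then $\beta\in\OO$ by~\eqref{split}. This forces $T=\{3,3,3,5\}$, and Proposition~\ref{four} applies. Finally, let $T$ be $\{5,3,3,3\}$ or $\{5,3,3,4\}$. By Propositions~\ref{oddprime}--\ref{no5334}, neither $\{4,3,3,5\}$ nor $\{5,3,3,5\}$ can be inscribed in $T$. Since both can be inscribed in $\{3,3,3,5\}$, the latter cannot be inscribed in $T$ either. This completes the proof of Theorem~\ref{inscriptions}. \qed

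\begin{example}
By the theorem, $\{q,p\}$ can be inscribed in $\{p,q\}$ exactly when $p=2q$ or $\{p,q\}$ is one of $\{12,3\}$, $\{12,4\}$, $\{18,3\}$, $\{30,3\}$, $\{30,5\}$. Whenever $q$ divides $p$, the regular $q$-gons inscribed in a face of $\{p,q\}$ have $t=\gamma\mu_q/\mu_p$ on their sides, and so are congruent to the faces of $\{q,p\}$. Thus one face always fits. It extends to an inscribed tessellation for $\{18,3\}$ and $\{30,3\}$, but not for $\{24,3\}$.
\end{example}

\section{Back to compounds}
\label{back}

Every vertex-regular compound is a subset of a complete one. It remains to find the proper subsets which still cover the vertices evenly.

\begin{theorem}
\label{compounds}
1) The vertex-regular compounds in $\HH^2$ are the compounds of Table~\ref{main} and the compound $\{3,7\}[9\{7,7\}]$. The latter occurs in a given $\{3,7\}$ in exactly two forms, which are mirror images of each other.

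2) The vertex-regular compounds in $\HH^3$ are the two compounds of Table~\ref{main}.

3) The vertex-regular compounds in $\HH^4$ invariant under $\Gamma^+(T)$ are the two compounds of Table~\ref{main} and two mirror images $6\{3,3,3,5\}[156\{5,3,3,5\}]$.

4) There are no vertex-regular compounds in $\HH^n$ for $n\ge5$.
\end{theorem}

\begin{proof}
Part 4) is contained in Theorem~\ref{inscriptions}. For $n\le3$ every complete compound has $c\le2$. So a proper subcompound $X$ can exist only if $c=2$, and then it contains exactly one of the two copies through each vertex. In $\HH^3$ this is impossible, since $d/c=5/2$. This proves~2).

Let $n=2$. If $T'=\{2m,m\}$, the copies lie in threes inside disjoint copies of $\{3,2m\}$, see Section~\ref{counts}. No single member of a triple covers the vertices of its $\{3,2m\}$, and any two members have a common vertex. So $X$ does not exist.

Consider next the first four rows of Table~\ref{basic}. In each of them there is a closed polygon with an odd number of sides, whose sides are chords with $t=\gamma'$ and whose angles are bisected by mirrors of $\Gamma$. For $\{5,4\}$ and $\{7,3\}$, take the star polygon formed by the shortest diagonals of a face. For $\{3,7\}$ and $\{3,8\}$, reflect each vertex of a face in the opposite side, and take the triangle formed by the three images. Any two of these images are three steps apart among the neighbours of a common vertex, so $t=(\kappa_q-1)^2\gamma=\gamma'$. By Proposition~\ref{exist}, consecutive sides of the polygon belong to the two different copies through their common vertex. These copies would have to lie alternately in $X$ and outside $X$, which is impossible.

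It remains to consider $\{3,7\}\supset\{7,7\}$. By Proposition~\ref{commens}, $\Gamma^+$ has a subgroup $(2,7,7)$ of index $9$. It is the rotation group of a $\{7,7\}$, whose vertices are centres of rotations of order $7$, and hence are vertices of $T$. The $\Gamma^+$-orbit of this copy has at most $9$ elements, while $\Gamma$ is transitive on all $18$ copies. So $\Gamma^+$ has two orbits $A$ and $B$ of size $9$, and they are exchanged by reflections. By Lemma~\ref{finite}, each of them is a compound with $c=1$.

Join two copies by an edge if they have a common vertex. Then $X$ and its complement form a bipartition of the resulting graph, so it suffices to prove that the graph is connected. The group $(2,3,7)$ has no subgroups of index $3$, so it acts primitively on $A$ and on $B$. If the graph were disconnected, each component would thus consist of one member of $A$ and one member of $B$. These two copies would have the same vertices, which is impossible. This proves~1).

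In $\HH^4$ the group $\Gamma^+$ has either one orbit on the copies, or two orbits of equal size. For $\{4,3,3,5\}$ there is one orbit, since $85$ is odd. Let $T'=\{5,3,3,5\}$ and $g\in\Gamma\cap\Gamma'$. Localize at $\sqrt5$. Then $\Lambda$ is unimodular and contains $v$. By the proof of Proposition~\ref{four}, the image of $\Lambda'$ in $\Lambda/\sqrt5\Lambda$ is a totally isotropic plane $P$, and $P^\perp=P\oplus\FF_5v$. The element $g$ preserves $P$. It acts trivially on $P^\perp/P$, because $gv-v\in\Lambda'$, and it acts on the quotient by $P^\perp$ as on the dual of $P$. Hence $\det g\equiv1$, and $g$ preserves orientation. So there are two orbits, of $156$ copies each, which proves~3).
\end{proof}

Part 3) of the theorem leaves open a finite combinatorial problem.

\begin{question}
Which subsets of the two complete compounds in $\HH^4$, not invariant under $\Gamma^+$, cover the vertices of $\{3,3,3,5\}$ evenly?
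\end{question}

\end{document}
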